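\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\setlist[enumerate]{label=(\alph*)}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\bC}{\mathbf{C}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\fT}{\mathfrak{T}}
\newcommand{\oT}{\overline{\Theta}}
\newcommand{\defn}[1]{\emph{#1}}
\DeclareMathOperator{\Aut}{Aut}

\title[Measures on distal classes]{Measures on distal classes without bounds on automorphisms}
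\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nekrasov and Snowden proved that a distal Fra\"iss\'e class has finitely many measures, in the sense of Harman and Snowden, provided that only finitely many primes divide the orders of its automorphism groups. Their bound is $p^r$, where $r$ counts minimal marked structures and $p$ is the least prime that does not occur. We remove the hypothesis on automorphisms, and replace $p$ by~$2$, for all complex measures obeying a form of Cavalieri's principle. These include every measure counted by their theorem, and every measure coming from the associated oligomorphic group. Some restriction is necessary: we construct a distal class with a one-parameter family of regular measures.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}

Harman and Snowden \cite{HS} attach a tensor category to each \defn{measure} on a Fra\"iss\'e class $\fF$. Measures are the homomorphisms out of a certain ring $\Theta(\fF)$, and they have been classified for a number of individual classes \cite{BN, CR, HNS, HS, Sn1, Sn2}. The strongest general finiteness theorem we know of is due to Nekrasov and Snowden \cite[Theorem~1.1]{NS}. Call $\fF$ \defn{distal} if the number $r$ of its minimal marked structures (\S\ref{ss:meas}) is finite. They show that if $\fF$ is distal, and $\#\Aut(X)$ divides a power of a fixed integer $m$ for all $X \in \fF$, then
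\begin{displaymath}
\Theta(\fF)[1/m] \cong \bZ[1/m]^n, \qquad n \le p^r,
\end{displaymath}
where $p$ is the least prime not dividing $m$.

Their second hypothesis does not follow from the first, as the class of cyclic orders shows. Is it needed? And must the bound depend on $p$? In this paper, we answer both questions. The hypothesis cannot simply be deleted. However, it can be deleted once one discards the measures with a particular pathology, and the bound then holds with~$2$ in place of~$p$.

\subsection{Results} \label{ss:results}

Let $\Omega$ be the Fra\"iss\'e limit of $\fF$, let $G=\Aut(\Omega)$, and let $G(A)$ be the pointwise stabilizer of a finite set $A \subset \Omega$. A subset $D$ of a power of $\Omega$ is \defn{definable} if it is stable under some $G(A)$. Such a set has a class $[D]$ in $\Theta(\fF)$, and so a value $\mu(D)$ under each measure $\mu$ (\S\ref{ss:def}). A \defn{block} of a $G(A)$-orbit $Z \subset \Omega^{\ell}$ is a subset whose $G(A)$-translates partition~$Z$. We say that a complex measure $\mu$ is \defn{Cavalieri} if
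\begin{displaymath}
\mu(D)=0 \implies \mu(Z)=0
\end{displaymath}
whenever $D$ is a block of such an orbit $Z$. We let $\oT(\fF)$ be the quotient of $\Theta(\fF)$ by the classes of all orbits having a block whose class is $\bZ$-torsion. Our main theorem assumes nothing about automorphisms:

\begin{theorem} \label{thm:main}
Suppose $\fF$ is distal, with $r$ minimal marked structures. Then there is a positive integer $m$ and a ring isomorphism
\begin{displaymath}
\oT(\fF)[1/m] \cong \bZ[1/m]^n, \qquad n \le 2^r.
\end{displaymath}
The $n$ projections are exactly the Cavalieri measures on $\fF$.
\end{theorem}

The passage to $\oT(\fF)$ loses no complex measures in the setting of \cite{NS}. It also never loses those that come from measures on the group $G$, which are the ones principally used in \cite{HS}. Write $\Theta(G)$ for the ring carrying the universal measure on $G$ (\S\ref{ss:group}).

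\begin{theorem} \label{thm:compare}
Suppose $\fF$ is distal.
\begin{enumerate}
\item The natural map $\Theta(\fF) \to \Theta(G)$ factors through $\oT(\fF)$.
\item Theorem~\ref{thm:main} holds with $\Theta(\fF)$ in place of $\oT(\fF)$ if every open subgroup of $G$ contains some $G(A)$ with finite index, that is, if $\Omega$ weakly eliminates imaginaries.
\item The same is true if there is even one prime that divides $\#\Aut(X)$ for no $X \in \fF$.
\end{enumerate}
\end{theorem}

It follows that the group of any distal class has at most $2^r$ quasi-regular complex measures, all of them rational (Corollary~\ref{cor:qreg}). Quasi-regularity is one of the hypotheses under which \cite{HS} produces pre-Tannakian categories.

Next, let $d \le r$ be the rank of the additive subgroup of $\Theta(\fF)$ generated by one-point extensions. The sharpest form of the Nekrasov--Snowden bound is $p^d$ \cite[Theorem~3.4(c)]{NS}. We obtain the optimal bound of this kind, under a hypothesis weaker still than the one in~(c):

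\begin{theorem} \label{thm:sharp}
Suppose $\fF$ is distal, and some group of prime power order embeds into $\Aut(X)$ for no $X \in \fF$. Then $\Theta(\fF) \otimes \bQ$ has dimension at most $2^{d-1}$, and so $\fF$ has at most $2^{d-1}$ complex measures. This number is attained for every odd $d \ge 3$.
\end{theorem}

Finally, distality alone does not bound the number of all measures. Recall that a complex measure is \defn{regular} if it is non-zero on every embedding.

\begin{theorem} \label{thm:counter}
There is a distal Fra\"iss\'e class $\fT$, in a finite signature, such that $\Theta(\fT)$ surjects onto the polynomial ring $\bZ[c]$. Each non-zero complex value of $c$ gives a regular measure.
\end{theorem}

We leave two questions open. We do not know the best bound in terms of $r$; its exponential base lies between $\sqrt{2}$ and~$2$. And although the complex measures on $G$ have finitely many restrictions to $\fF$, we do not know if they are themselves finite in number when quasi-regularity is dropped.

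\subsection{Examples} \label{ss:ex}

Details for the following examples are in \S\ref{ss:details}.

(a) For colored boron trees, the primes 2 and 3 both occur, and the bound in \cite[\S 1.3]{NS} is $5^r$. Theorem~\ref{thm:sharp} gives $2^{r-1}$.

(b) For sets divided into $s$ labeled parts, each totally ordered, we have $r=4s$ and $d=2s+1$, and there are $4^s=2^{d-1}=2^{r/2}$ measures.

(c) For local orders, every odd prime occurs, so the theorem of \cite{NS} does not apply. Theorem~\ref{thm:compare}(c) does.

(d) For finite sequences of non-empty cyclically ordered sets, every prime occurs, but Theorem~\ref{thm:sharp} applies. Here $\Theta(\fF) \cong \bZ[u,v]/(u^2,v^2)$. Thus the hypothesis of Theorem~\ref{thm:sharp} does not suffice for the conclusion of Theorem~\ref{thm:compare}(c).

\subsection{Idea of proof}

The proof of Theorem~\ref{thm:main} has three steps.

\textit{Step 1.} We show that a symmetry of large prime order $p$ forces a class to vanish in $\oT(\fF)$. The model is the circle: $p$ evenly spaced points cut it into $p$ congruent pieces, so its class is divisible by every prime, and is therefore torsion. To find a set playing this role in general, we apply the strong honest definitions of Chernikov and Simon \cite{CS} to a sort of imaginaries.

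\textit{Step 2.} Counting orbits modulo $p$, in the spirit of \cite[\S 5]{HS} and \cite[\S 3]{NS}, we deduce that Fermat's little theorem holds in $\oT(\fF)$ for all large $p$. This gives the structure of the ring, but no bound on $n$.

\textit{Step 3.} Nekrasov's presentation describes measures by linear equations and quadratic binomials. Cavalieri measures need not be isolated solutions, but each is isolated among the solutions with the same vanishing coordinates. We count such points using B\'ezout's theorem and degrees of toric varieties.

\subsection{Outline}

In \S\ref{s:def}, we set up the calculus of definable sets and prove two congruences. In \S\ref{s:count}, we prove the counting results. The positive theorems are proved in \S\ref{s:main}, and the examples, including the class $\fT$, are treated in \S\ref{s:ex}.

\subsection{Notation}

The following symbols are used throughout:
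\begin{description}[align=right,labelwidth=2.25cm,leftmargin=!,font=\normalfont]
\item[$\fF$] a Fra\"iss\'e class, with limit $\Omega$ and group $G$
\item[$Ab$] the union of a finite set $A \subset \Omega$ and the coordinates of a tuple $b$
\item[$\Theta$, $\oT$] the rings $\Theta(\fF)$ and $\oT(\fF)$
\item[$\theta_1, \ldots, \theta_r$] the classes of the minimal marked structures
\item[$\Theta_{\le \ell}$] the additive span of the products of at most $\ell$ of the $\theta_i$
\end{description}

\section{Definable sets} \label{s:def}

\subsection{Overview}

In \S\ref{s:def}, we recall the presentation of $\Theta$, and rephrase the measure axioms in terms of subsets of powers of $\Omega$. This lets us handle quotients of orbits through their blocks, even though a measure on $\fF$ gives no value to the quotients themselves. We then prove the two congruences through which automorphisms enter.

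\subsection{Measures} \label{ss:meas}

As in \cite{NS}, a \defn{Fra\"iss\'e class} is a hereditary class $\fF$ of finite relational structures that has the amalgamation property and finitely many members of each size, up to isomorphism. We assume $\fF$ has a non-empty member. An amalgamation of $Y$ and $X'$ over $X$ is required to be the union of the images of $Y$ and $X'$; these images may overlap outside of $X$. The limit $\Omega$ is homogeneous, and each $G(A)$ has finitely many orbits on each power of $\Omega$.

The ring $\Theta$ is generated by symbols $[X \subset Y]$, one for each isomorphism class of embeddings in $\fF$, subject to
\begin{displaymath}
[X \subset X]=1, \qquad [X \subset Y][Y \subset Z]=[X \subset Z], \qquad [X \subset Y]=\sum_{Y'} [X' \subset Y'].
\end{displaymath}
In the last relation, $X \subset X'$ is any embedding, and $Y'$ runs over the amalgamations of $Y$ and $X'$ over $X$. A \defn{measure} is a ring homomorphism out of $\Theta$.

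A \defn{marked structure} is a pair $(X,x)$ with $x \in X \in \fF$; its class is $[X,x]=[X \setminus x \subset X]$. We will use the following presentation, due to Nekrasov \cite[Proposition~2.7]{HNS}.

\begin{proposition} \label{prop:pres}
The ring $\Theta$ is generated by the isomorphism classes of marked structures, subject only to the following relations.
\begin{itemize}
\item[\rm (L)] If $X \cup x$ and $X \cup y$ are one-point extensions of $X$, then $[X \cup x,x]=\epsilon+\sum_Y [Y,x]$. Here $Y$ runs over their amalgamations over $X$ in which $x \ne y$, and $\epsilon$ is $1$ if there is an amalgamation with $x=y$, and $0$ otherwise.
\item[\rm (Q)] If $x \ne y$ are points of $Y$, then $[Y,x][Y \setminus x,y]=[Y,y][Y \setminus y,x]$.
\end{itemize}
\end{proposition}

Distinct points $x,y \in Y$ are \defn{separated} if $Y$ is the only amalgamation of $Y \setminus x$ and $Y \setminus y$ over $Y \setminus \{x,y\}$. In this case (L) reads $[Y,x]=[Y \setminus y,x]$. A marked structure is \defn{minimal} if no point is separated from the marked point.

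Until the end of \S\ref{s:main}, we assume $\fF$ is distal, and write $\theta_1, \ldots, \theta_r$ for the classes of its minimal marked structures. Eliminating the non-minimal generators gives:

\begin{corollary} \label{cor:pres}
The class of any marked structure is one of the $\theta_i$. The map $\bZ[t_1, \ldots, t_r] \to \Theta$ taking $t_i$ to $\theta_i$ is surjective, and its kernel is generated by polynomials of degree $\le 1$ and binomials of the form $t_it_j-t_kt_l$.
\end{corollary}

Applying (L) to two copies of the same extension gives a relation with $\epsilon=1$. Thus $1$ is in the span of the $\theta_i$, and so the rank $d$ of $\Theta_{\le 1}$ is at most $r$.

\subsection{Classes of definable sets} \label{ss:def}

If $D \subset \Omega^{\ell}$ is stable under $G(A)$, we put $[D]=\sum_b [A \subset Ab]$, where $b$ runs over representatives for the $G(A)$-orbits on $D$. A \defn{cell} is an orbit of some $G(A)$ on $\Omega$ itself. The class of a cell is either $1$ or one of the $\theta_i$, and each $\theta_i$ occurs.

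\begin{proposition} \label{prop:def}
We have the following:
\begin{enumerate}
\item The class $[D]$ is independent of $A$. It is additive in disjoint unions, and invariant under $G$ and under permutations of the coordinates.
\item If a coordinate projection maps a definable set $D$ onto $D'$, and all fibers have the same class $x$, then $[D]=x \cdot [D']$.
\item For $b \in \Omega^{\ell}$, the class of $G(A)b$ is the product of the classes of the $\ell$ cells $G(Ab_1 \cdots b_{i-1})b_i$. In particular, it is a monomial in the $\theta_i$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Let $A \subset A'$. By homogeneity, the $G(A')$-orbits on $G(A)b$ correspond to the amalgamations of $Ab$ and $A'$ over $A$. Independence of $A$ is thus the third defining relation of $\Theta$. The remaining assertions are clear.

(b) By additivity, we may assume $D$ is $G(A)$-stable and $D'=G(A)b$. The $G(A)$-orbits on $D$ are represented by the tuples $(b,b')$, where $b'$ runs over representatives for the $G(Ab)$-orbits on the fiber above $b$. Now sum the identity $[A \subset Abb']=[A \subset Ab][Ab \subset Abb']$ over $b'$.

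(c) Adjoin the coordinates of $b$ one at a time.
\end{proof}

Note that a block of a $G(A)$-orbit is definable: if it contains $b$, then it is stable under $G(Ab)$.

\subsection{Two congruences}

For a finite set $A \subset \Omega$ and a prime $p$, let $I(A,p)$ be the ideal of $\Theta$ generated by $p$ and by the classes $[A \subset B]$ for which $B$ has an automorphism of order $p$ fixing $A$ pointwise.

\begin{proposition} \label{prop:fermat}
Let $D$ be a block of a $G(A)$-orbit $Z$. Then $[Z][D]^{p-1} \equiv [Z]$ modulo $I(A,p)$. In particular, $[Z]^p \equiv [Z]$.
\end{proposition}

\begin{proof}
Let $E$ be the set of tuples $(z_1, \ldots, z_p) \in Z^p$ whose entries lie in a single translate of $D$. Projecting to $z_1$ gives $[E]=[Z][D]^{p-1}$. Cyclic rotation of the entries permutes the $G(A)$-orbits on $E$ and preserves their classes, so the orbits it moves contribute a multiple of $p$. The diagonal is a fixed orbit, of class $[Z]$. Suppose $(z_1, \ldots, z_p)$ lies in another fixed orbit. Then some $\sigma \in G(A)$ satisfies $\sigma z_i=z_{i+1}$ for all $i \in \bZ/p$, and $\sigma$ induces an automorphism of $B=Az_1 \cdots z_p$ of order $p$. The class $[A \subset B]$ of this orbit therefore lies in $I(A,p)$. This proves the first statement. For the second, take $D=Z$.
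\end{proof}

The next result is a variant of \cite[Proposition~3.1]{NS} that involves only one prime.

\begin{proposition} \label{prop:falling}
Let $P$ be a $p$-group of order $q$ that embeds into $\Aut(X)$ for no $X \in \fF$. If $x$ is the class of a cell, then
\begin{displaymath}
x(x-1) \cdots (x-q+1) \in p x \cdot \Theta_{\le q-1}.
\end{displaymath}
\end{proposition}

\begin{proof}
Say $x=[C]$, where $C$ is a $G(A)$-orbit. By Proposition~\ref{prop:def}(b), the product on the left is the class of the set $E \subset \Omega^q$ of injections $P \to C$. The group $P$ acts on $E$ by translating the source, and so permutes the $G(A)$-orbits on $E$, preserving classes. If the orbit of an injection were fixed by $P$, then $P$ would act faithfully by automorphisms on its image. Hence the $G(A)$-orbits fall into $P$-orbits of size divisible by $p$. By Proposition~\ref{prop:def}(c), each $G(A)$-orbit on $E$ has class in $x \cdot \Theta_{\le q-1}$.
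\end{proof}

\section{Counting solutions} \label{s:count}

\subsection{Overview}

In \S\ref{s:count}, we show that the shape of the equations in Corollary~\ref{cor:pres} turns finiteness statements into explicit bounds. The first bound applies when there are finitely many solutions in all. The second applies to the solutions that cannot be deformed without changing which coordinates vanish.

\subsection{The finite case}

\begin{proposition} \label{prop:bezout}
If $\Theta \otimes \bQ$ is finite dimensional, then its dimension is at most $2^{d-1}$.
\end{proposition}

\begin{proof}
We may assume the ring is non-zero. After relabeling, $1, \theta_1, \ldots, \theta_{d-1}$ is a basis of $\Theta_{\le 1} \otimes \bQ$. Use the resulting linear relations to eliminate the other variables in Corollary~\ref{cor:pres}. This presents $\Theta \otimes \bQ$ as the quotient of $\bQ[t_1, \ldots, t_{d-1}]$ by polynomials of degree $\le 2$. These polynomials have finitely many common complex zeros, and so the same is true of $d-1$ general linear combinations of them. By B\'ezout's theorem, these combinations generate an ideal of colength at most $2^{d-1}$.
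\end{proof}

\subsection{Degrees}

The degree of an affine variety means the degree of its projective closure. The following form of B\'ezout's theorem is standard; compare \cite[\S 12.3]{Ful}.

\begin{lemma} \label{lem:bezout}
Let $V \subset \bC^r$ be an irreducible closed subvariety, and let $\delta \ge 1$. If $W$ runs over the irreducible components of a subset of $V$ cut out by polynomials of degree $\le \delta$, then
\begin{displaymath}
\sum_W \delta^{\dim W} \deg W \le \delta^{\dim V} \deg V.
\end{displaymath}
\end{lemma}

\begin{proof}
Impose the equations one at a time. At each stage, an irreducible variety $V'$ is either unchanged, or replaced by irreducible varieties of dimension $\dim V'-1$ and total degree at most $\delta \deg V'$. The weighted sum does not increase, and every $W$ appears in the final list.
\end{proof}

\begin{lemma} \label{lem:toric}
Let $H \subset (\bC^{\times})^s$ be a subtorus containing the scalars, and let $W \subset \bC^s$ be the closure of a coset of $H$. If $O$ runs over the $H$-orbits on $W \setminus \{0\}$, then
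\begin{displaymath}
\sum_O \deg \overline{O} \le 2^{\dim W} \deg W.
\end{displaymath}
\end{lemma}

\begin{proof}
Rescaling the coordinates, we may assume $W=\overline{H}$. Let $\Lambda$ be the character lattice of $H$, and let $\cA \subset \Lambda$ be the set of coordinate characters. This set generates $\Lambda$. Since $H$ contains the scalars, $\cA$ lies in an affine hyperplane missing the origin, and $W$ is the cone over the projective toric variety of $\cA$. Triangulate the convex hull $\Pi$ of $\cA$ using vertices in $\cA$. For a face $F$ of $\Pi$, let $\Lambda_F$ be the lattice generated by $\cA \cap F$. For a simplex $\tau$, let $\Lambda_{\tau}$ be the lattice generated by its vertices.

The orbits $O$ correspond to the non-empty faces $F$, and the degree of an orbit closure is the normalized volume of its face \cite[Chapter~5, Proposition~1.9 and Chapter~6, Theorem~2.3]{GKZ}. That is,
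\begin{displaymath}
\deg \overline{O}_F=\sum_{\tau \subset F,\ \dim \tau=\dim F} [\Lambda_F:\Lambda_{\tau}].
\end{displaymath}
Let $i(\tau)$ be the order of the torsion subgroup of $\Lambda/\Lambda_{\tau}$. The term indexed by $\tau$ is at most $i(\tau)$, with equality when $F=\Pi$. Each simplex appears for at most one $F$. It thus suffices to show that the sum of $i(\tau)$ over all simplices is at most $2^{\dim W}$ times the sum over the maximal ones.

If $\tau$ is a face of $\tau'$, then $\Lambda_{\tau'}/\Lambda_{\tau}$ is torsion-free, as the vertices of $\tau'$ are linearly independent. Hence $i(\tau) \le i(\tau')$. A maximal simplex has $\dim W$ vertices, and so at most $2^{\dim W}$ faces. The result follows.
\end{proof}

\subsection{Rigid points}

The \defn{support} of a point of $\bC^r$ is the set of indices of its non-zero coordinates. We call a point of a subset $V \subset \bC^r$ \defn{rigid} if only finitely many points of $V$ have the same support.

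\begin{proposition} \label{prop:rigid}
Let $T \subset \bC^r$ be cut out by binomials of the form $t_it_j-t_kt_l$, and let $L$ be an affine subspace not containing $0$. Then $T \cap L$ has at most $2^r$ rigid points.
\end{proposition}

\begin{proof}
Suppose some point of $T$ has support $S \ne \varnothing$. In each of the binomials, either both monomials use only variables from $S$, or neither does. Hence the points of $T$ with support $S$ form a closed subgroup of $(\bC^{\times})^S$ containing the scalars. The origin is not a component of $T$, as $T$ contains the diagonal line. It follows that every irreducible component $W$ of $T$ has the form considered in Lemma~\ref{lem:toric}, inside some coordinate subspace.

A rigid point of $T \cap L$ lies in one of the torus orbits $O$ on some $W \setminus \{0\}$. All points of $O$ have the same support, and $O$ is open in its closure, so our point is isolated in $\overline{O} \cap L$. This intersection has at most $\deg \overline{O}$ isolated points, by Lemma~\ref{lem:bezout} with $\delta=1$. The number of rigid points is thus at most
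\begin{displaymath}
\sum_W \sum_{O \subset W} \deg \overline{O} \le \sum_W 2^{\dim W} \deg W \le 2^r.
\end{displaymath}
The first inequality is Lemma~\ref{lem:toric}, and the second is Lemma~\ref{lem:bezout} with $V=\bC^r$ and $\delta=2$.
\end{proof}

\section{The main results} \label{s:main}

\subsection{Overview}

The central result of \S\ref{s:main} is Proposition~\ref{prop:key}, which says that extensions with a symmetry of large prime order vanish in $\oT$. It serves as a substitute for the hypothesis on automorphisms in \cite{NS}. Given such a symmetry, it is easy to find a set whose class is divisible by the prime. The difficulty is to find one from a finite list that does not depend on the prime, and this is where we need model theory.

\subsection{Avoiding cells}

Let $\cC$ be the set of all cells. For a finite subset $F$ of $\cC$, let $G(F)$ be the group of $g \in G$ such that $gC=C$ for all $C \in F$.

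\begin{lemma} \label{lem:cells}
There is an integer $k$ such that every cell is an orbit of $G(A)$ for some $A$ with $\#A \le k$. Consequently, for any finite $A$ and any $j$, the group $G(A)$ has finitely many orbits on $\Omega \times \cC^j$.
\end{lemma}

\begin{proof}
Let $k$ be the largest size of a minimal marked structure, and consider a cell $G(A)a$. If $a \in A$, we can replace $A$ by $\{a\}$. Otherwise, if $y \in A$ is separated from $a$ in $Aa$, then $G(A \setminus y)a$ is a single $G(A)$-orbit, and we can replace $A$ by $A \setminus y$. Repeat until $(Aa,a)$ is minimal. For the second statement, note that $\cC$ is now an equivariant image of $\Omega \sqcup \Omega^2 \sqcup \cdots \sqcup \Omega^{k+1}$.
\end{proof}

We require three facts about distal structures in the sense of Simon \cite{Sim}.
\begin{enumerate}[(i)]
\item The limit $\Omega$ of a distal class is distal \cite[Proposition~4.7]{NS}.
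\item A structure bi-interpretable with a distal structure is distal; see \cite{Sim} and \cite[Fact~1.14]{ACGZ}.
\item In a distal structure, every formula $\varphi(x;y)$ has a \defn{strong honest definition}; see \cite[Theorem~21]{CS} and \cite[Fact~1.8]{ACGZ}. This is a formula $\psi(x;y_1, \ldots, y_N)$ with the following property. For any $a$, and any finite set $F$ of values of $y$ with $\#F \ge 2$, there are $b_1, \ldots, b_N \in F$ such that $a$ satisfies $\psi(x;b_1, \ldots, b_N)$, and every $a'$ satisfying this formula has $\varphi(a';b) \Leftrightarrow \varphi(a;b)$ for all $b \in F$.
\end{enumerate}

\begin{proposition} \label{prop:avoid}
There is an integer $N$ with the following property. If $F$ is a finite set of cells and $a \in \Omega$ belongs to none of them, then there is a subset $F_0 \subset F$ with $\#F_0 \le N$ such that the orbit $G(F_0)a$ meets no member of $F$.
\end{proposition}

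\begin{proof}
This is trivial if $\Omega$ is finite, so assume it is not. By Lemma~\ref{lem:cells}, $\cC$ is a finite union of quotients of $G$-orbits on powers of $\Omega$ by invariant equivalence relations. Invariant relations on $\Omega$ are first-order definable without parameters, as $G$ is oligomorphic. Thus the two-sorted structure obtained by adjoining $\cC$ and the membership relation to $\Omega$ is bi-interpretable with $\Omega$, and is distal by (i) and (ii).

Apply (iii) to the formula $x \in y$; we may assume $N \ge 1$. If $\#F \le 1$, take $F_0=F$. Otherwise, take $F_0=\{b_1, \ldots, b_N\}$. The set defined by $\psi(x;b_1, \ldots, b_N)$ contains $a$, is stable under $G(F_0)$, and meets no member of $F$.
\end{proof}

\subsection{Symmetries of large order}

\begin{proposition} \label{prop:key}
Fix a finite set $A \subset \Omega$. The following holds for all sufficiently large primes $p$: if a finite set $B \supset A$ has an automorphism of order $p$ fixing $A$ pointwise, then $[A \subset B]$ vanishes in $\oT$. In particular, $I(A,p)$ maps into $p\oT$.
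\end{proposition}

\begin{proof}
Let $N$ be as in Proposition~\ref{prop:avoid}. Consider the sets $Ua$, where $a \in \Omega$ and $U=G(A) \cap G(F_0)$ for a set $F_0$ of at most $N$ cells. They are definable subsets of $\Omega$, and by Lemma~\ref{lem:cells} there are finitely many of them up to the action of $G(A)$. Their classes therefore form a finite subset $\Sigma$ of $\Theta_{\le 1}$. This group is finitely generated, so for all large $p$ every element of $\Sigma \cap p\Theta_{\le 1}$ is torsion. Fix such a prime $p$.

Let $B$ be as in the statement, and extend its automorphism to an element $\sigma \in G(A)$. Then $\sigma$ normalizes $G(B)$, and $\sigma^p \in G(B)$. Thus $\sigma$ permutes the finitely many $G(B)$-orbits on $\Omega$, in cycles of length $1$ or $p$. Let $F$ be the set of orbits it fixes. Choose $a \in B$ with $\sigma a \ne a$. The $G(B)$-orbit of $a$ is $\{a\}$, which is not in $F$, so $a$ belongs to no member of $F$. Take $F_0 \subset F$ as in Proposition~\ref{prop:avoid}, and put $U=G(A) \cap G(F_0)$.

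The group $U$ contains both $G(B)$ and $\sigma$. Hence $Ua$ is a $\sigma$-stable union of $G(B)$-orbits. None of these orbits is in $F$, so they come in groups of $p$ with equal classes. Therefore $[Ua] \in p\Theta_{\le 1}$. Since $[Ua] \in \Sigma$, this class is torsion.

Finally, let $b$ be a tuple listing $B$, with first coordinate $a$. The orbit $Z=G(A)b$ has class $[A \subset B]$. As $G(B) \subset U \subset G(A)$, the set $D=Ub$ is a block of $Z$. The first projection maps $D$ onto $Ua$, and $U$ permutes the fibers transitively. By Proposition~\ref{prop:def}, $[D]$ is a multiple of $[Ua]$, and so is torsion. Thus $[Z]$ vanishes in $\oT$.
\end{proof}

\subsection{The main theorem}

We need one standard fact from algebra.

\begin{lemma} \label{lem:ring}
Let $R$ be a ring with finitely many generators $x_i$. Suppose $x_i^p \equiv x_i$ modulo $pR$ for all $i$ and all large primes $p$. Then $R[1/m] \cong \bZ[1/m]^n$ for some $m \ge 1$ and $n \ge 0$.
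\end{lemma}

\begin{proof}
By generic freeness, $R[1/m]$ is a free $\bZ[1/m]$-module for some $m$. For large $p$, the ring $R/pR$ is a quotient of a finite tensor power of $\bF_p[t]/(t^p-t)$, and so is a finite product of copies of $\bF_p$. Hence $R[1/m]$ has finite rank and non-zero discriminant. Enlarging $m$ to invert the discriminant, we find that $R[1/m]$ is a product of rings $\mathcal{O}_K[1/m]$, for number fields $K$. All large primes split completely in each $K$, and so $K=\bQ$ by the Chebotarev density theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Each $\theta_i$ is the class of an orbit of some $G(A_i)$. By Propositions~\ref{prop:fermat} and~\ref{prop:key}, we have $\theta_i^p \equiv \theta_i$ modulo $p\oT$ for all large $p$. Lemma~\ref{lem:ring} gives $\oT[1/m] \cong \bZ[1/m]^n$.

A Cavalieri measure kills torsion, and so factors through $\oT$; it is thus one of the $n$ projections. Conversely, let $\mu$ be a projection, and let $D$ be a block of a $G(A)$-orbit $Z$ with $\mu(D)=0$. The same two propositions show that $\mu(Z) \in p\bZ[1/m]$ for all large $p$. Hence $\mu(Z)=0$, and $\mu$ is Cavalieri.

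It remains to bound $n$. By Corollary~\ref{cor:pres} and the comment after it, the map $\mu \mapsto (\mu(\theta_i))_i$ identifies the set of all complex measures with a set $T \cap L$ as in Proposition~\ref{prop:rigid}. The kernel of $\Theta \to \oT$ is generated by classes of orbits, which are monomials in the $\theta_i$. Whether a point of $T \cap L$ factors through $\oT$ therefore depends only on its support. Since only finitely many points do, each of them is rigid. Thus $n \le 2^r$.
\end{proof}

\subsection{Measures on the group} \label{ss:group}

A subgroup of $G$ is open if it contains some $G(A)$. We recall what we need about $\Theta(G)$ from \cite[\S 3]{HS} and \cite[\S\S 2.5, 2.6, 4.6]{NS}. This ring is generated by classes $[U/V]$, for open subgroups $V \subset U$, and these are multiplicative in towers. If $U' \subset U$ is open, then $[U/V]$ is the sum of the classes of the $U'$-orbits on $U/V$. The natural map $\Theta \to \Theta(G)$ takes the class of a definable set $Ub$ to $[U/V]$, where $V$ is the stabilizer of $b$ in $U$. The ring $\Theta(G)$ is torsion-free \cite[Theorem~5.1]{HS}.

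\begin{proof}[Proof of Theorem~\ref{thm:compare}(a,b)]
(a) Let $D$ be a block of a $G(A)$-orbit $Z$, and let $U \subset G(A)$ be its stabilizer. Then $U$ is open and transitive on $D$, and $[Z]=[G(A)/U] \cdot [D]$ holds in $\Theta(G)$. If $[D]$ is torsion, then it vanishes in $\Theta(G)$, and so $[Z]$ does too.

(b) Under this hypothesis, $\Theta \otimes \bQ \to \Theta(G) \otimes \bQ$ is an isomorphism \cite[Proposition~2.10]{NS}. By (a), the kernel of $\Theta \to \oT$ is torsion. As $\Theta$ is noetherian, the kernel is killed by a single positive integer, which we may absorb into $m$.
\end{proof}

A complex measure $\mu$ on $G$ is \defn{quasi-regular} if there is an open subgroup $W$ such that $\mu(W/V) \ne 0$ for all open $V \subset W$, and \defn{regular} if one can take $W=G$. By multiplicativity, $W$ can be replaced by any smaller open subgroup.

\begin{corollary} \label{cor:qreg}
The group $G$ has at most $2^r$ quasi-regular complex measures, and they take values in $\bQ$. If it has a regular complex measure, then only finitely many primes divide the orders of the groups $\Aut(X)$, for $X \in \fF$.
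\end{corollary}

\begin{proof}
Let $\mu$ be quasi-regular, and let $V \subset U$ be open subgroups. Choose $A$ with $G(A) \subset U \cap W$. Write the $G(A)$-orbits on $U/V$ as $G(A)/V_i$, and choose a tuple $b$ with $G(Ab) \subset V_i$ for all $i$. Then $\mu(G(A)/V_i) \mu(V_ib)=\mu(G(A)b) \ne 0$, and so
\begin{displaymath}
\mu(U/V)=\sum_i \frac{\mu(G(A)b)}{\mu(V_ib)}.
\end{displaymath}
The right side involves only definable sets, and the same $A$ and $b$ can be used for any two given quasi-regular measures. Thus such a measure is determined by its restriction to $\fF$, and is rational if the restriction is. The first statement now follows from Theorems~\ref{thm:main} and~\ref{thm:compare}(a). The second follows from Theorem~\ref{thm:compare}(a) and Proposition~\ref{prop:key} with $A=\varnothing$.
\end{proof}

\subsection{Omitting one group}

The valuation arguments below adapt \cite[Lemmas~3.2 and~3.3]{NS}.

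\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Suppose the omitted group is a $p$-group of order $q$. Let $\mu$ be a measure valued in $\overline{\bQ}_p$, and let $M$ be the maximum of the $p$-adic absolute values $|\mu(\theta_i)|$. If $M>1$, then applying Proposition~\ref{prop:falling} to a class attaining the maximum gives $M^q \le |p| M^q$, which is absurd. Thus
\begin{equation} \label{eq:integral}
|\mu(\theta_i)| \le 1 \quad \text{for all $i$ and all $\mu \colon \Theta \to \overline{\bQ}_p$.}
\end{equation}
If $\Theta \otimes \bQ$ were infinite dimensional, there would be infinitely many such $\mu$. Some $\theta_i$ would then take infinitely many values, and hence all but finitely many values by Chevalley's theorem. This contradicts \eqref{eq:integral}. The bound now follows from Proposition~\ref{prop:bezout}. We show that it is attained in \S\ref{ss:details}(b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:compare}(c)]
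Let $p$ be the given prime. The previous proof applies with the group $\bZ/p$. Let $R$ be the image of $\Theta \otimes \bZ_p$ in the finite dimensional algebra $\Theta \otimes \bQ_p$. By \eqref{eq:integral}, the characteristic polynomial of each $\theta_i$ on this algebra has coefficients in $\bZ_p$. Hence $R$ is a free $\bZ_p$-module of finite rank. We have $I(A,p)=p\Theta$ for every $A$, and so $R/pR$ is a product of copies of $\bF_p$ by Proposition~\ref{prop:fermat}. Lifting idempotents, we see that $R$ is a product of copies of $\bZ_p$.

Let $\mu \colon \Theta \to \bZ_p$ be one of the projections. If a cell has measure $x \ne 0$, then Proposition~\ref{prop:falling} shows that $p$ divides $(x-1) \cdots (x-p+1)$, and so $x$ is a unit. By Proposition~\ref{prop:def}(c), the measure of any orbit is therefore zero or a unit.

Now suppose an orbit $Z$ has a block $D$ whose class is torsion. Then $\mu(D)=0$, so $p$ divides $\mu(Z)$ by Proposition~\ref{prop:fermat}, and so $\mu(Z)=0$. As this holds for every projection, $[Z]$ vanishes in $\Theta \otimes \bQ_p$, and is thus torsion. Hence the kernel of $\Theta \to \oT$ is torsion, and we conclude as in~(b).
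\end{proof}

\section{A counterexample and other examples} \label{s:ex}

\subsection{Overview}

We now prove Theorem~\ref{thm:counter}. The preceding results dictate the shape of the construction. By Theorem~\ref{thm:sharp}, every group of prime power order must act faithfully on some structure, which suggests trees that can be rotated at each vertex. By Theorem~\ref{thm:main}, we need blocks of measure zero, which we arrange by replacing each leaf with a circle. Related classes of trees appear in \cite{Cam, CR, HNS}.

\subsection{Trees of circles}

A cyclic order on a set of size $j \ge 1$ has $j$ \defn{gaps}, one following each element. A non-empty member of $\fT$ is a finite set $X$ equipped with:
\begin{itemize}
\item a partition into non-empty subsets, called \defn{circles}, each carrying a cyclic order;
\item a rooted tree whose leaves are the circles, and whose other vertices, called \defn{nodes}, have at least two children each;
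\item a cyclic order on the children of each node.
\end{itemize}
We also include the empty structure. We draw an extra edge above the root, so that every vertex has an edge above it.

A subset of $X$ inherits a structure: discard the vertices with no remaining point below them, suppress the nodes left with one child, and restrict the cyclic orders. Partitions, cyclic orders, and rooted trees of this kind are determined by their restrictions to sets of at most three points (or leaves). Thus $\fT$ is a hereditary class of structures in a finite signature, with one relation for each structure on $\{1,2\}$ or $\{1,2,3\}$.

The one-point extensions $X \cup x$ of a non-empty structure $X$ correspond bijectively to the \defn{sites} of $X$, which are of three kinds:
\begin{itemize}
\item A \defn{circle gap}, i.e., a gap in a circle. The point $x$ is inserted there.
\item A \defn{node gap}, i.e., a gap among the children of a node. A new circle $\{x\}$ is inserted there.
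\item An \defn{edge}. It is subdivided by a new node, whose other child is a new circle $\{x\}$.
\end{itemize}
The empty structure has a single site.

Let $X \cup y$ be the extension at a site $s$. We say that a site of $X \cup y$ \defn{lies over} a site $t$ of $X$ if inserting $x$ there and then deleting $y$ gives the extension of $X$ at $t$. Inserting $y$ leaves the sites other than $s$ intact. Thus exactly one site lies over each $t \ne s$, and it has the same kind as $t$. The remaining sites lie over $s$, and their numbers are as follows:
\begin{equation} \label{eq:table}
\begin{array}{c|ccc}
s & \text{circle gaps} & \text{node gaps} & \text{edges} \\ \hline
\text{circle gap} & 2 & 0 & 0 \\
\text{node gap} & 1 & 2 & 1 \\
\text{edge} & 1 & 2 & 3 \\
\text{site of $\varnothing$} & 1 & 0 & 1
\end{array}
\end{equation}
In the first row, these are the gaps on either side of $y$. Each other row counts the gap in the circle $\{y\}$ and the edge above that circle. The second and third rows also count the node gaps on either side of $\{y\}$, and the third counts the two halves of the subdivided edge.

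\begin{proposition}
The class $\fT$ is a distal Fra\"iss\'e class.
\end{proposition}

\begin{proof}
Some site of $X \cup y$ lies over each site of $X$. Hence any two one-point extensions have an amalgamation keeping the new points distinct, and the amalgamation property follows by induction.

Let $x \ne y$ be points of $Y \in \fT$ that are not separated. By the above, they occupy the same site of $Y \setminus \{x,y\}$. Going through the sites counted in \eqref{eq:table}, we find three possibilities: $x$ and $y$ are adjacent in a circle; or $\{x\}$ and $\{y\}$ are circles that are adjacent children of a node; or they are circles whose parents are joined by an edge and have two children each. For a given $x$, this leaves at most three choices of $y$. A minimal marked structure thus has at most four points.
\end{proof}

\subsection{The family of measures}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
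Give each circle gap the weight $-1$, each node gap the weight $-c$, and each edge, as well as the site of the empty structure, the weight $c$. Define $\mu(X \cup x,x) \in \bZ[c]$ to be the weight of the site of $X$ occupied by $x$. We verify the relations in Proposition~\ref{prop:pres}.

Put $w(\varnothing)=1$. For non-empty $X$ with $\alpha$ nodes and $\beta$ circles, put
\begin{displaymath}
w(X)=(-1)^{\#X+\alpha+1} c^{\beta}.
\end{displaymath}
For each kind of site we have $\mu(X \cup x,x)=w(X \cup x)/w(X)$. Both sides of (Q) are therefore equal to $w(Y)/w(Y \setminus \{x,y\})$.

Now consider (L). If $x$ and $y$ occupy different sites of $X$, then $\epsilon=0$, and the sum has a single term, equal to the left side. If they occupy the same site, then $\epsilon=1$, and the four rows of \eqref{eq:table} give the equations
\begin{displaymath}
-1=1-2, \qquad -c=1-1-2c+c, \qquad c=1-1-2c+3c, \qquad c=1-1+c.
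\end{displaymath}
These all hold. Thus $\mu$ defines a homomorphism $\Theta(\fT) \to \bZ[c]$, which is surjective since $c$ is a weight. Every embedding is sent to a power of $c$ up to sign, so the specializations with $c \ne 0$ are regular.
\end{proof}

\begin{remark}
Here $\mu(\Omega)=c$, while each circle of $\Omega$ is a block of measure $1-1=0$. So the measures with $c \ne 0$ are not Cavalieri, and do not extend to $G$. The groups $\Aut(X)$ are built from cyclic groups by repeated extension, and so are solvable. Thus in Theorem~\ref{thm:sharp} it is not enough to omit an arbitrary finite group.
\end{remark}

\subsection{Examples} \label{ss:details}

We close by justifying the claims in \S\ref{ss:ex}.

(a) This class is distal, and its automorphism groups have order prime to~5 \cite[\S 4.10]{NS}. Apply Theorem~\ref{thm:sharp} with the group $\bZ/5$.

(b) The class of total orders has four measures \cite[\S 16]{HS} and four minimal marked structures: a point, two marked pairs, and a triple marked in the middle. If the pairs have classes $u$ and $v$, then (L) shows that the triple has class $-1$ and the point has class $1+u+v$. With $s \ge 1$ parts, amalgamations are formed separately in each part. Hence $r=4s$ and $d \le 2s+1$, and multiplying measures on the parts gives $4^s$ distinct measures. The automorphism groups are trivial, so the bound of Theorem~\ref{thm:sharp} applies. It forces $d=2s+1$, and is attained.

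(c) A local order is a tournament given by finitely many points on a round circle, no two antipodal, where $x \to y$ if $y$ is less than a half turn ahead of $x$. These form a Fra\"iss\'e class \cite{Lac}. A one-point extension of $X$ is specified by one of the arcs into which $X$ and its antipodes cut the circle. Such an arc is determined by at most two points of $X$, so the class is distal. A tournament has no automorphism of order~2, while the regular $p$-gon has one of order $p$ for each odd prime $p$.

(d) Call the terms of the sequence circles. Two points are separated unless they are adjacent in a circle or form consecutive one-point circles, so the class is distal. Its automorphism groups are abelian, so the dihedral group of order~8 is omitted.

The relations (L) amount to the following. A marked point in a circle of size $\ge 2$ has class $-1$. A marked one-point circle has class $0$, $u$, $v$, or $u+v$, according to whether it is an interior term of the sequence, the first of several, the last of several, or the only term. The relation (Q) is automatic unless $\{x\}$ and $\{y\}$ are consecutive circles at an end of the sequence. If there are other circles, it reads $u^2=0$ or $v^2=0$. If not, it reads $u(u+v)=v(u+v)$, which follows from these. Thus $\Theta(\fF) \cong \bZ[u,v]/(u^2,v^2)$.

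\end{document}
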